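\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\hten}{\otimes^h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}(\mathbb{G})}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\linf}{\ell^\infty(\widehat{\mathbb{G}})}
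\newcommand{\lone}{\ell^1(\widehat{\mathbb{G}})}
\newcommand{\coo}{c_{00}(\widehat{\mathbb{G}})}

\begin{document}

\title{Haagerup duality for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaghmandan, Crann and Neufang proved that the Haagerup dual of the convolution algebra $C(\G)$ is $\linf$ when $\G$ is a compact Kac algebra with weakly amenable dual. We determine the exact scope of this duality. For every compact quantum group, $C(\G)$ is an operator algebra under the symmetric convolution, and its Haagerup dual is completely isometric to $\linf$ if and only if $\G$ is of Kac type. No approximation property is needed, and the same holds for the universal $C^*$-algebra. At the level of Banach spaces the duality can survive beyond the Kac case: for a non-Kac free orthogonal quantum group $O_F^+$ with $F\in GL_N(\C)$, the canonical map from $\ell^\infty(\widehat{O_F^+})$ to the Haagerup dual of the reduced $C^*$-algebra is onto precisely when $\norm{F}^2+\norm{F}^{-2}<N$.
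\end{abstract}

\maketitle

\section{Introduction}

The Haagerup dual of a completely contractive Banach algebra $A$ is the operator space
$$A^h=(A\hten_A A)^*.$$
It was introduced by Alaghmandan, Crann and Neufang \cite{ACN}, whose main result concerns a compact Kac algebra $\G$. Extending a theorem of Varopoulos \cite{Var} on compact groups, they showed that $C(\G)$ is an operator algebra under convolution \cite[Proposition 5.4]{ACN}. They then obtained a complete isometry
\begin{equation}\label{e:main}
C(\G)^h\cong\linf
\end{equation}
under the assumption that $\widehat{\G}$ is weakly amenable \cite[Theorem 5.8]{ACN}. We know of no later improvement of this theorem. One would like (\ref{e:main}) to hold for every compact quantum group. We show that it holds for every compact Kac algebra, and for no other compact quantum group.

When the Haar state is not a trace, one first has to say what convolution on $C(\G)$ means. The embeddings of the polynomial algebra into $L^1(\G)$ defined by the modular group give a family of products $\star_t$, $t\in\R$, and the one-sided embeddings correspond to $t=\pm1$. That these behave badly is known from the work of Liu, Wang and Wu on Young's inequality \cite{LWW}. Following the preliminaries, we prove in Section \ref{s:conv} that the symmetric product $\star=\star_0$ makes $C(\G)$ an operator algebra for \emph{every} $\G$, while outside the Kac case no other $\star_t$ does. We also obtain a canonical injective complete contraction
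$$\Phi:\linf\rightarrow C(\G)^h.$$

Section \ref{s:kac} contains the main theorem. An element of $C(\G)^h$ is determined by a family of matrices $x^\al$ indexed by the irreducible representations, and we find that
$$\norm{x\mapsto x^\al}_{cb}=\frac{d_\al}{n_\al},$$
the ratio of the quantum dimension to the classical one. If $\G$ is of Kac type, then $\Phi$ is a surjective complete isometry. If it is not, then $C(\G)^h$ is not completely isometric to any $C^*$-algebra, and it is not completely isomorphic to $\linf$ as a bimodule. The latter obstruction persists for every $\star_t$. All of this is valid for any $C^*$-completion between the universal and the reduced one. For instance,
$$C^*_\lambda(G)^h=C^*(G)^h=\ell^\infty(G)$$
for every discrete group $G$.

In Section \ref{s:ex} we ask whether $\Phi$ can still be an isomorphism of Banach spaces when $\G$ is not of Kac type. For the $q$-deformations of compact semisimple Lie groups it cannot. For the non-Kac free orthogonal quantum groups there is a sharp threshold:
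$$\Phi\big(\ell^\infty(\widehat{O_F^+})\big)=C(O_F^+)^h\quad\Longleftrightarrow\quad \norm{F}^2+\norm{F}^{-2}<N .$$
Thus the matrix norms are essential to our characterization of Kac type.

Several of our tools come from earlier work. In the Kac case, the map $\Phi$ and a completely contractive right inverse of its preadjoint are already in \cite{ACN}. The removal of weak amenability is then a short observation: a computation on matrix coefficients, like the one made for $\ell^1$ in \cite[Proposition 4.1]{ACN}, replaces the approximate identity. Products of the form $\star_t$ appear in Daws' study of operator biprojectivity \cite{D}. Testing such products on weighted rows and columns, and then passing to tensor powers, is the method by which Caspers, Lee and Ricard \cite{CLR} showed that operator biflatness of $L^1(\G)$ forces Kac type; we adapt it to the Haagerup tensor product. The estimates for $O_F^+$ use the block decomposition from Vergnioux's proof of property RD \cite{Ver}, as developed in \cite{BVY,F}, and are modelled on Buchholz's inequality for free groups \cite{Bu}.

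Two questions are left open. We do not know whether, for some non-Kac $\G$, there is a complete isomorphism $C(\G)^h\cong\linf$ that is neither a complete isometry nor a bimodule map. Nor do we have a criterion for the surjectivity of $\Phi$ that covers all compact quantum groups.

\section{Notation and Preliminaries}\label{s:prelim}

Our references for operator spaces are \cite{BL,ER}. A linear map and its amplifications are denoted by the same letter. For matrices $a$ and $b$ over an operator space we write $a\odot b=[\sum_\nu a_{i\nu}\ten b_{\nu j}]$. The Haagerup norm of a matrix of tensors is the infimum of $\norm{a}\norm{b}$ over its factorizations $a\odot b$. An algebra with an operator space structure is completely isomorphic to an operator algebra exactly when its product is completely bounded on the Haagerup tensor product \cite[Theorem 5.2.1]{BL}, and we use the term \emph{operator algebra} in this sense.

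We need one consequence of the factorization theorem for completely bounded maps. If $M$ is a unital $C^*$-algebra and $T:M\rightarrow H_c$ is a complete contraction into a column Hilbert space, then there is a state $\psi$ on $M$ such that
\begin{equation}\label{e:state}
\norm{T(y)}^2\leq\psi(y^*y),\qquad y\in M.
\end{equation}
For a row Hilbert space the same is true with $yy^*$ in place of $y^*y$.

Let $\G$ be a compact quantum group with co-multiplication $\Gamma$ and Haar state $\vphi$; see \cite[Chapter 1]{NT} for the facts that follow. Choose irreducible unitary representations $u^\al=[u^\al_{ij}]$, $\al\in\Irr$, of dimension $n_\al$, one from each equivalence class. Their coefficients form a basis of the Hopf $*$-algebra $\A$. Throughout, \emph{$A$ denotes the completion of $\A$ in any $C^*$-norm for which $\vphi$ is continuous}. The two extreme choices are the reduced algebra $C(\G)$ and the universal algebra $C_u(\G)$.

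Each finite-dimensional unitary representation $v$ carries a positive invertible matrix $Q_v$ with $\Tr\,Q_v=\Tr\,Q_v^{-1}$. These matrices commute with intertwiners and respect direct sums and tensor products, and conjugating $v$ inverts the eigenvalues of $Q_v$. We choose bases in which $Q_\al=\mathrm{diag}(q_1,\dots,q_{n_\al})$, suppressing the dependence of $q_i$ on $\al$, and put
$$D_\al(s)=\Tr\,Q_\al^s,\qquad\text{so that}\qquad D_\al(0)=n_\al,\quad D_\al(\pm1)=d_\al .$$
Here $d_\al$ is the quantum dimension. The quantum group is of \emph{Kac type} if $\vphi$ is a trace, equivalently if $Q_\al=1$ for all $\al$. The orthogonality relations read
\begin{equation}\label{e:orth}
\vphi\big(u^\al_{ij}(u^\be_{kl})^*\big)=\delta_{\al\be}\delta_{ik}\delta_{jl}\frac{q_j}{d_\al},\qquad
\vphi\big((u^\al_{ij})^*u^\be_{kl}\big)=\delta_{\al\be}\delta_{ik}\delta_{jl}\frac{1}{q_id_\al}.
\end{equation}
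Applying the invariance of $\vphi$ to $(u^\al_{ij})^*u^\al_{ij}$ and to $u^\al_{ij}(u^\al_{ij})^*$ gives
\begin{equation}\label{e:twist}
\sum_{l}q_l^{-1}(u^\al_{il})^*u^\al_{il}=q_i^{-1}1,\qquad \sum_k q_k\,u^\al_{kj}(u^\al_{kj})^*=q_j1 .
\end{equation}
A rectangular matrix $a$ over $\A$ has a unique finite expansion $a=\sum_{\al,i,j}a^\al_{ij}\ten u^\al_{ij}$ with scalar matrices $a_{ij}^\al$. Applying $\vphi$ entrywise to $aa^*$ and $a^*a$, we get
\begin{equation}\label{e:bessel}
\sum_{\al,i,j}\frac{q_j}{d_\al}\,a^\al_{ij}(a^\al_{ij})^*\leq\norm{a}^2,\qquad
\sum_{\al,i,j}\frac{1}{q_id_\al}\,(a^\al_{ij})^*a^\al_{ij}\leq\norm{a}^2 .
\end{equation}
The space $\A\ten\A$ is dense in $A\hten A$. By injectivity of $\hten$, its matrix norms can be computed from factorizations with entries in $\A$.

We write $\prod_\al M_{n_\al}$ for the algebra of all families $x=(x^\al)$. The bounded families form $\linf$, and the finitely supported ones form $\coo$. The predual $\lone$ is densely spanned by the functionals $\om^\al_{ij}:x\mapsto x^\al_{ij}$, and each matrix $[\om^\al_{ij}]$ has norm one. If $Y$ is an operator space and $y^\al\in M_{n_\al}(Y)$, then
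\begin{equation}\label{e:univ}
\norm{\om^\al_{ij}\mapsto y^\al_{ij}}_{\mathcal{CB}(\lone,Y)}=\sup_\al\norm{y^\al},
\end{equation}
as one sees by taking adjoints. In particular, $\lambda_*:\om^\al_{ij}\mapsto u^\al_{ij}$ is a complete contraction from $\lone$ to $A$. (In \cite{ACN} the blocks of $\linf$ are labelled by the conjugate representations.)

The next lemma is the tensor power argument of \cite{CLR}, with general exponents.

\begin{lem}\label{l:power}
If $\G$ is not of Kac type and $s,s'\in\R$ satisfy $|s|>|s'|$, then
$$\sup_{\al}D_\al(s)/D_\al(s')=\infty.$$
\end{lem}

\begin{proof}
Choose $\be$ with $Q_\be\neq1$ and let $v=u^\be\oplus u^{\overline\be}$. The function $f(s)=\Tr\,Q_v^s=\sum_j2\cosh(s\log q_j)$ is even and strictly increasing on $[0,\infty)$. Suppose that $D_\al(s)\leq CD_\al(s')$ for all $\al$. Summing over the irreducible components of $v^{\ten k}$ gives $f(s)^k\leq Cf(s')^k$ for every $k$, which contradicts $f(s)>f(s')$.
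\end{proof}

\section{Convolution on the Haagerup Tensor Product}\label{s:conv}

For $t\in\R$, define an associative product on $\A$ by
\begin{equation}\label{e:conv}
u^\al_{ij}\star_t u^\be_{kl}=\delta_{\al\be}\delta_{jk}\frac{q_j^t}{d_\al}\,u^\al_{il}.
\end{equation}
To see where it comes from, let $\sigma_z(u^\al_{ij})=(q_iq_j)^{\ii z}u^\al_{ij}$ be the modular group, put $\theta=(1+t)/2$, and embed $\A$ into $L^1(\G)$ by $\iota_t(a)=\vphi(\,\cdot\,\sigma_{-\ii\theta}(a))$. By (\ref{e:orth}), the functional $\iota_t(u^\al_{ij})$ takes the value $q_i^{\theta-1}q_j^{\theta}/d_\al$ at $(u^\al_{ij})^*$ and vanishes at the other $(u^\be_{kl})^*$. Hence
$$\iota_t(a\star_tb)=(\iota_t(a)\ten\iota_t(b))\circ\Gamma .$$
The values $t=-1$ and $t=1$ give the embeddings $\vphi(\,\cdot\,a)$ and $\vphi(a\,\cdot\,)$, and $t=0$ gives the symmetric embedding (cf.\ \cite{CFK}). We write $\star=\star_0$. In the Kac case all these products coincide with the convolution of \cite{ACN}.

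Let $N_t\subseteq A\hten A$ be the closed span of the tensors $(a\star_tb)\ten c-a\ten(b\star_tc)$ with $a,b,c\in\A$, and let
$$\pi_t:A\hten A\rightarrow X_t:=(A\hten A)/N_t$$
be the quotient map. If $\star_t$ extends continuously to $A$, then $X_t$ is the module tensor product $A\hten_AA$ for this product.

\begin{lem}\label{l:basis}
There are elements $w^\al_{il}\in X_t$, spanning a dense subspace, such that
\begin{equation}\label{e:w}
\pi_t(u^\al_{ij}\ten u^\be_{kl})=\delta_{\al\be}\delta_{jk}\frac{q_j^t}{d_\al}\,w^\al_{il}.
\end{equation}
Moreover, there are functionals $f^\al_{il}\in X_t^*$ biorthogonal to the $w^\al_{il}$.
\end{lem}

\begin{proof}
Taking $a=u^\al_{ip}$, $b=u^\al_{pj}$ and $c=u^\be_{kl}$ in the definition of $N_t$, we find
$$q_p^t\,\pi_t(u^\al_{ij}\ten u^\be_{kl})=\delta_{\al\be}\delta_{jk}\,q_j^t\,\pi_t(u^\al_{ip}\ten u^\al_{pl}).$$
So $w^\al_{il}:=d_\al q_p^{-t}\pi_t(u^\al_{ip}\ten u^\al_{pl})$ does not depend on $p$, and (\ref{e:w}) holds. The span of these elements is $\pi_t(\A\ten\A)$, which is dense. The functional
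$$a\ten b\mapsto(a\star_tb)^\al_{il}=\sum_j\frac{q_j^t}{d_\al}a^\al_{ij}b^\al_{jl}$$
is bounded on $A\hten A$ by (\ref{e:bessel}) and vanishes on $N_t$ by associativity. It induces $f^\al_{il}$.
\end{proof}

By the lemma, a functional $x\in X_t^*$ is determined by the matrices $x^\al=[\la x,w^\al_{il}\ra]$. From now on we regard $X_t^*$ as a subspace of $\prod_\al M_{n_\al}$ containing $\coo$. It is then a bimodule over $\coo$ under matrix multiplication. These are the operations dual to the outer convolution actions of $\A$ on $X_t$.

Our results rest on the norms of three matrices over $X_t$. Let $w^\al=[w^\al_{il}]\in M_{n_\al}(X_t)$. Let $y^\al_c$ be the column and $y^\al_r$ the row, both indexed by the pairs $(i,l)$, with entries
$$(y^\al_c)_{(i,l)}=(q_ld_\al)^{-1/2}w^\al_{il},\qquad (y^\al_r)_{(i,l)}=(q_i/d_\al)^{1/2}w^\al_{il}.$$
If $w^\al_{il}$ is replaced by $u^\al_{il}$, then $y^\al_c$ and $y^\al_r$ become a column and a row of norm one over $A$, because $u^\al$ is unitary. Since $\lambda_*$ is a complete contraction, replacing $w^\al_{il}$ by $\om^\al_{il}$ gives a column and a row of norm at least one over $\lone$.

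\begin{lem}\label{l:norms}
For every $\al\in\Irr$ and $t\in\R$,
$$\norm{w^\al}=\frac{d_\al}{D_\al(t)},\qquad \norm{y^\al_c}^2\leq\frac{d_\al}{D_\al(2t+1)},\qquad \norm{y^\al_r}^2\leq\frac{d_\al}{D_\al(2t-1)} .$$
\end{lem}

\begin{proof}
We omit the index $\al$. By (\ref{e:w}) we have $\pi_t(u\odot u)=\frac{D(t)}{d}w$, so $\norm{w}\leq d/D(t)$. For the reverse inequality, consider the functional
$$\Omega(z)=\sum_{i,l}\frac{q_l}{q_id^2}\la f_{il},z_{il}\ra,\qquad z\in M_n(X_t),$$
which satisfies $\Omega(w)=1$. Given $a\in M_{n,p}(\A)$ and $b\in M_{p,n}(\A)$, form the scalar matrices $S=\vphi(u^*a)$ and $T=\vphi(bu^*)$. Then $\norm{S}\leq\norm{a}$ and $\norm{T}\leq\norm{b}$. Let $(e_i)$ be the standard basis of $\C^n$. By (\ref{e:orth}), the $j$th row of $S$ and the $j$th column of $T$ are
$$\sum_i\frac{1}{q_id}\,e_i^*a^\al_{ij}\qquad\text{and}\qquad\sum_l\frac{q_l}{d}\,b^\al_{jl}e_l .$$
Therefore
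$$\Omega(\pi_t(a\odot b))=\sum_{i,j,l}\frac{q_l}{q_id^2}\,\frac{q_j^t}{d}\,e_i^*a^\al_{ij}b^\al_{jl}e_l=\frac1d\,\Tr(Q^tST),$$
and the last expression has modulus at most $\frac{D(t)}{d}\norm{a}\norm{b}$. Thus $\norm{\Omega}\leq D(t)/d$, and $\norm{w}\geq d/D(t)$.

For the column, let $a$ be the unitary matrix with $((i,l),(j,l'))$ entry $\delta_{ll'}u_{ij}$, and let $b$ be the column with $(j,l)$ entry $q_j^{t+1}(q_ld)^{-1/2}u_{jl}$. Equations (\ref{e:twist}) and (\ref{e:w}) give
$$b^*b=\frac{D(2t+1)}{d}\,1,\qquad \pi_t(a\odot b)=\frac{D(2t+1)}{d}\,y_c ,$$
which proves the second estimate. For the row, let $a$ be the row with $(i,j)$ entry $q_j^{t-1}(q_i/d)^{1/2}u_{ij}$, and let $b$ be the unitary matrix with $((i',j),(i,l))$ entry $\delta_{i'i}u_{jl}$. Then $aa^*=\frac{D(2t-1)}{d}1$ and $\pi_t(a\odot b)=\frac{D(2t-1)}{d}y_r$.
\end{proof}

\begin{prop}\label{p:opalg}
Let $\G$ be a compact quantum group.
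\begin{enumerate}
\item The formula $m(u^\al_{ij}\ten u^\be_{kl})=\delta_{\al\be}\delta_{jk}d_\al^{-1}\om^\al_{il}$ defines a complete contraction $m:A\hten A\rightarrow\lone$. Consequently $\star$ extends to a complete contraction $A\hten A\rightarrow A$, and $(A,\star)$ is an operator algebra.
\item For $t\neq0$, the product $\star_t$ extends to a completely bounded map $A\hten A\rightarrow A$ if and only if $\G$ is of Kac type.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $a$ and $b$ be matrices over $\A$, and let $x\in M_r(\linf)$ have entries $x^\al_{il}\in M_r$. The matrix pairing of $m(a\odot b)$ with $x$ is
$$\sum_{\al,j}\sum_{i,l}\Big(\sqrt{\tfrac{q_j}{d_\al}}\,a^\al_{ij}\ten1\Big)\big(1\ten x^\al_{il}\big)\Big(\tfrac{1}{\sqrt{q_jd_\al}}\,b^\al_{jl}\ten1\Big).$$
This is the product of a row, the block diagonal matrix $\bigoplus_{\al,j}[1\ten x^\al_{il}]$, and a column. By (\ref{e:bessel}) the three factors have norms at most $\norm{a}$, $\norm{x}$ and $\norm{b}$. So $m$ is a complete contraction, and so is $\lambda_*\circ m$, which extends $\star$.

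(2) In the Kac case $\star_t=\star$. Conversely, a completely bounded extension of $\star_t$, of cb-norm $C$ say, induces a map $X_t\rightarrow A$ sending $w^\al_{il}$ to $u^\al_{il}$. The images of $y^\al_c$ and $y^\al_r$ have norm one, so Lemma \ref{l:norms} gives $D_\al(2t\pm1)\leq C^2D_\al(1)$ for all $\al$. One of the numbers $2t\pm1$ has modulus greater than $1$, and Lemma \ref{l:power} shows that $\G$ is of Kac type.
\end{proof}

From here on $A$ carries the product $\star$, so that $A^h=X_0^*$. The map $m$ vanishes on $N_0$ and induces a complete contraction $\widetilde m:X_0\rightarrow\lone$ with $\widetilde m(w^\al_{il})=\om^\al_{il}$. Its adjoint is the \emph{canonical map}
$$\Phi=\widetilde m^*:\linf\rightarrow A^h .$$
When both spaces are viewed inside $\prod_\al M_{n_\al}$, the map $\Phi$ is the inclusion.

\section{Haagerup Duality and Kac Type}\label{s:kac}

Write $\Theta_\al:A^h\rightarrow M_{n_\al}$ for the map $x\mapsto x^\al$. Its cb-norm is the norm of $w^\al$, so Lemma \ref{l:norms} with $t=0$ yields
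\begin{equation}\label{e:theta}
\norm{\Theta_\al}_{cb}=\frac{d_\al}{n_\al},\qquad \norm{y^\al_c}\leq1,\qquad\norm{y^\al_r}\leq1 .
\end{equation}
We first show that the last two inequalities determine any $C^*$-algebra structure on $A^h$ block by block.

\begin{lem}\label{l:rigid}
If $A^h$ is completely isometric to a $C^*$-algebra, then every $\Theta_\al$ is a complete contraction.
\end{lem}

\begin{proof}
Identify $A^h$ with a $C^*$-algebra $M$, which is unital because it is a dual space. In this proof, products and adjoints of elements of $A^h$ are taken in $M$. Let $\tau_\al=d_\al^{-1}\Tr(\,\cdot\,Q_\al^{-1})$. This is a faithful state on $M_{n_\al}$, which we also regard as a state on $\linf$.

By (\ref{e:theta}), the column $y^\al_c$ defines a complete contraction from $M$ into a column Hilbert space. So (\ref{e:state}) provides a state $\psi_\al$ on $M$ with
\begin{equation}\label{e:dom}
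\tau_\al\big(\Theta_\al(y)^*\Theta_\al(y)\big)\leq\psi_\al(y^*y),\qquad y\in M .
\end{equation}
Now apply (\ref{e:state}) to the composition of $\Phi$ with the GNS map $M\rightarrow L^2(M,\psi_\al)_c$. We obtain a state $\tau'$ on $\linf$ such that
$$\tau_\al(x^*x)\leq\psi_\al\big(\Phi(x)^*\Phi(x)\big)\leq\tau'(x^*x),\qquad x\in\linf .$$
Two states satisfying $\tau_\al\leq\tau'$ are equal. Hence
\begin{equation}\label{e:equal}
\psi_\al\big(\Phi(x)^*\Phi(x)\big)=\tau_\al(x^*x),\qquad x\in\linf .
\end{equation}

Fix $\al$ and let $J=\Phi(M_{n_\al})$. Since the maps $\Theta_\be$ separate the points of $M$, we have $J=\bigcap_{\be\neq\al}\ker\Theta_\be$. Let $g\in J$, $y\in M$ and $\be\neq\al$. Then $\psi_\be(g^*g)=0$ by (\ref{e:equal}), so $\psi_\be((yg)^*yg)=0$, and $\Theta_\be(yg)=0$ by (\ref{e:dom}). Thus $J$ is a left ideal. The same argument with the rows $y^\be_r$, the states $d_\be^{-1}\Tr(\,\cdot\,Q_\be)$ and the row version of (\ref{e:state}) shows that $J$ is a right ideal. Being finite-dimensional, $J$ equals $Mz$ for a central projection $z$.

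Let $\Phi_\al:M_{n_\al}\rightarrow Mz$ be the restriction of $\Phi$, a bijective complete contraction. By (\ref{e:equal}), $\psi_\al$ is faithful on $Mz$. If $x\in M_{n_\al}$ is unitary, then $\Phi_\al(x)^*\Phi_\al(x)\leq z$ and $\psi_\al(\Phi_\al(x)^*\Phi_\al(x))=1$. It follows that $\psi_\al(z)=1$ and that $\Phi_\al(x)$ is a unitary of $Mz$. Therefore $\Phi_\al(1)^*\Phi_\al(\cdot)$ is a unital complete contraction, hence completely positive, and all unitaries lie in its multiplicative domain. So it is a $*$-isomorphism, and $\Phi_\al$ is a complete isometry. Finally, $\Theta_\al$ vanishes on $M(1-z)$ by (\ref{e:dom}), so $\Theta_\al(y)=\Phi_\al^{-1}(yz)$ for all $y\in M$.
\end{proof}

\begin{thm}\label{t:main}
Let $\G$ be a compact quantum group, and let $A$ be $C(\G)$, $C_u(\G)$, or any $C^*$-completion of $\A$ between them, with the product $\star$. The following are equivalent.
\begin{enumerate}
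\item $\G$ is of Kac type.
\item $\Phi:\linf\rightarrow A^h$ is a surjective complete isometry and a weak*-weak* homeomorphism.
\item $A^h$ is completely isometric to a $C^*$-algebra.
\item $A^h$ is completely isomorphic to $\linf$ as a $\coo$-bimodule.
\item For some $t\in\R$, the space $X_t^*$ is completely isomorphic to $\linf$ as a $\coo$-bimodule.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{l:norms}, $\norm{w^\al}=1$ for every $\al$. By (\ref{e:univ}), the assignment $\om^\al_{il}\mapsto w^\al_{il}$ extends to a complete contraction $\lone\rightarrow X_0$. This map and $\widetilde m$ are mutually inverse on the spans of the $\om^\al_{il}$ and of the $w^\al_{il}$, and both spans are dense. Hence $\widetilde m$ is a surjective complete isometry, and (2) follows by taking adjoints.

The implications (2)$\Rightarrow$(3) and (2)$\Rightarrow$(4)$\Rightarrow$(5) are clear.

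(3)$\Rightarrow$(1). Lemma \ref{l:rigid} and (\ref{e:theta}) give $d_\al\leq n_\al$ for all $\al$. Since $d_\al=\frac12\sum_j(q_j+q_j^{-1})$, this forces $Q_\al=1$.

(5)$\Rightarrow$(1). Let $\Psi:\linf\rightarrow X_t^*$ be a complete isomorphism of bimodules. It commutes with the projection onto each block, and on that block it commutes with left and right multiplications. So there are scalars $z_\al$ with $\Psi(x)^\al=z_\al x^\al$, that is, $\Psi^*(w^\al_{il})=z_\al\om^\al_{il}$. Applying $\Psi^*$ to $w^\al$, $y^\al_c$ and $y^\al_r$, and recalling the observation before Lemma \ref{l:norms}, we get
$$\frac{\norm{w^\al}}{\norm{\Psi^{-1}}_{cb}}\leq|z_\al|\leq\norm{\Psi}_{cb}\min\{\norm{y^\al_c},\norm{y^\al_r}\}.$$
Lemma \ref{l:norms} and the Cauchy--Schwarz inequality now give, for both signs,
$$\norm{\Psi}_{cb}\norm{\Psi^{-1}}_{cb}\geq\frac{\sqrt{D_\al(\pm1)D_\al(2t\pm1)}}{D_\al(t)}\geq\frac{D_\al(t\pm1)}{D_\al(t)} .$$
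One of the numbers $t\pm1$ has modulus greater than $|t|$, so $\G$ is of Kac type by Lemma \ref{l:power}.
\end{proof}

The following consequence was obtained in \cite[Corollary 5.10]{ACN} for the reduced algebra of a weakly amenable group.

\begin{cor}
For every discrete group $G$, the algebras $C^*_\lambda(G)$ and $C^*(G)$ with the pointwise product satisfy $C^*_\lambda(G)^h=C^*(G)^h=\ell^\infty(G)$ completely isometrically.
\end{cor}

\begin{remark}
Weak amenability can also be removed from \cite[Proposition 5.11]{ACN}, which identifies the Haagerup dual of $C^*_\lambda(G)$, as a module over the Fourier algebra $A(G)$, with $\ell^2_c(G)^*$. For any discrete group $G$, the first part of the proof given there produces a complete contraction $A(G)\hten_{A(G)}C^*_\lambda(G)\rightarrow\ell^2_c(G)$ with a completely contractive right inverse, which sends $\delta_g$ to the class of $\delta_g\ten\lambda(g)$. As $\delta_g$ is idempotent, the class of $\delta_g\ten\lambda(h)$ is zero for $h\neq g$. So the right inverse has dense range, and the two maps are mutually inverse.
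\end{remark}

\section{Examples beyond Kac Type}\label{s:ex}

We now disregard the matrix norms and ask whether $\Phi$ is onto. Since $\Phi$ is injective, it can be onto only if it is bounded below. This gives a general obstruction.

\begin{prop}\label{p:small}
For every $\al\in\Irr$ there is a matrix unit $e\in M_{n_\al}$ such that
$$\norm{\Phi(e)}^2\leq\frac{4\sum_j\min\{q_j,q_j^{-1}\}}{\min\{\norm{Q_\al},\norm{Q_\al^{-1}}\}}\leq\frac{4n_\al^2}{\norm{Q_\al}} .$$
\end{prop}

\begin{proof}
We omit $\al$. Choose $i$ and $l$ with $q_i^{-1}=\norm{Q^{-1}}$ and $q_l=\norm{Q}$, and let $e=e_{il}$. If $a$ is a row and $b$ is a column over $\A$, both of norm at most one, then $\la\Phi(e),\pi_0(a\odot b)\ra=d^{-1}\sum_ja_{ij}b_{jl}$. By (\ref{e:bessel}),
$$\norm{a_{ij}}^2\leq q_id,\qquad\sum_j\frac{\norm{b_{jl}}^2}{q_jd}\leq1,\qquad\norm{b_{jl}}^2\leq\frac{d}{q_l},\qquad\sum_j\frac{q_j\norm{a_{ij}}^2}{d}\leq1 .$$
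Use the first two bounds for the terms with $q_j\leq1$, and the last two for the remaining terms. The Cauchy--Schwarz inequality gives
$$\norm{\Phi(e)}\leq\Big(q_i\sum_{q_j\leq1}q_j\Big)^{1/2}+\Big(q_l^{-1}\sum_{q_j>1}q_j^{-1}\Big)^{1/2},$$
and the first inequality follows. The second holds because $\norm{Q}\leq d\leq n\norm{Q^{-1}}$.
\end{proof}

\begin{cor}\label{c:growth}
Suppose that $\G$ has a representation $v$ with $Q_v\neq1$ such that $\max\{n_\al\mid\al\subseteq v^{\ten k}\}$ grows subexponentially in $k$. Then $\Phi$ is not onto. This applies to the $q$-deformation, $0<q<1$, of any simply connected compact semisimple Lie group.
\end{cor}

\begin{proof}
We have $\norm{Q_v}>1$, and some irreducible $\al\subseteq v^{\ten k}$ has $\norm{Q_\al}=\norm{Q_v}^k$. By Proposition \ref{p:small}, $\Phi$ is not bounded below. The $q$-deformations are not of Kac type and have the classical fusion rules and dimensions \cite[Chapter 2]{NT}, so the growth is polynomial by Weyl's dimension formula.
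\end{proof}

For the rest of the paper, let $F\in GL_N(\C)$, $N\geq2$, satisfy $F\overline F=\pm1$, and let $\G=O_F^+$ be the free orthogonal quantum group. Its universal $C^*$-algebra is generated by the entries of a unitary matrix $u$ subject to $u=F[u_{ij}^*]F^{-1}$. We recall its representation theory from \cite{Ba} and \cite[Sections 2 and 3]{BVY}. The irreducible representations $u^k$, $k\geq0$, are self-conjugate and obey the fusion rules of $SU(2)$. They act on subspaces $H_k\subseteq(\C^N)^{\ten k}$, with orthogonal projections $P_k$, and $H_k\subseteq H_s\ten H_{k-s}$ for $0\leq s\leq k$. We have $\norm{Q_k}=\norm{Q_k^{-1}}=\norm{F}^{2k}$, and $O_F^+$ is of Kac type exactly when $F$ is unitary. The fusion rules give
\begin{equation}\label{e:cheb}
D_k(z)=U_k(D_1(z))\quad(z\in\C),\qquad\text{where}\quad U_k(x+x^{-1})=x^k+x^{k-2}+\dots+x^{-k}.
\end{equation}
Define $\mu\geq\rho\geq1$ by $\rho+\rho^{-1}=N$ and $\mu+\mu^{-1}=d_1$. By (\ref{e:cheb}), $n_{k-s}\leq\rho^{-s}n_k$. If $N\geq3$, then $n_k$ and $d_k$ are comparable to $\rho^k$ and $\mu^k$, respectively. Below, $C$ denotes a constant that depends only on $F$ and may change from line to line.

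The space $H_r\ten H_r$ contains an invariant vector $t_r=\sum_jq_j^{1/2}e_j\ten e_j'$, where $(e_j)$ is an orthonormal eigenbasis of $Q_r$ with eigenvalues $q_j$, and $(e'_j)$ is another orthonormal basis. Let $N\geq3$, $0\leq r\leq\min\{k,p\}$ and $l=k+p-2r$. By \cite[Lemma 4.8]{Ver} (see \cite[Section 3]{BVY} for this formulation), there is a scalar $\kappa>0$ for which
\begin{equation}\label{e:V}
V=\kappa\,(P_k\ten P_p)(1\ten t_r\ten1)|_{H_l}:H_l\rightarrow H_k\ten H_p
\end{equation}
is an isometric intertwiner, and $\kappa^2\leq C/d_r$. In particular,
\begin{equation}\label{e:kappa}
\frac{d_p}{d_l}\,\kappa^4\leq C\mu^{p-l-2r}\leq\frac{C}{d_k}.
\end{equation}

For $\xi,\eta\in H_k$ put $u^k(\xi,\eta)=\sum_{i,j}\overline{\xi_i}\eta_ju^k_{ij}$, and define $w^k(\xi,\eta)\in X_0$ in the same way. Given a subspace $K\subseteq H_k$ with orthogonal projection $P_K$, and $0\leq s\leq k$, define operators on $H_s$ by
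$$R_s(K)=Q_s^{-1/2}(\id\ten\Tr)(P_K)Q_s^{-1/2},\qquad R'_s(K)=Q_s^{1/2}(\Tr\ten\id)(P_K)Q_s^{1/2}.$$
The partial traces refer to the inclusions $H_k\subseteq H_s\ten H_{k-s}$ and $H_k\subseteq H_{k-s}\ten H_s$, respectively.

\begin{lem}\label{l:haagerup}
Let $N\geq3$, let $(\eta_\nu)$ be an orthonormal basis of a subspace $K\subseteq H_k$, and let $\xi,\xi'\in H_k$ be unit vectors. Over the reduced algebra $C(O_F^+)$, the row $a=(u^k(\xi,Q_k^{-1/2}\eta_\nu))_\nu$ and the column $b=(u^k(Q_k^{1/2}\eta_\nu,\xi'))_\nu$ satisfy
$$\norm{a}\leq\frac{C}{\sqrt{d_k}}\sum_{s=0}^k\norm{F}^{s}\norm{R_s(K)}^{1/2},\qquad
\norm{b}\leq\frac{C}{\sqrt{d_k}}\sum_{s=0}^k\norm{F}^{s}\norm{R'_s(K)}^{1/2}.$$
\end{lem}

\begin{proof}
By (\ref{e:orth}), we may identify $L^2(\G)$ with $\bigoplus_p\overline{H_p}\ten H_p$ so that $u^p(\zeta,\eta)$ corresponds to $d_p^{-1/2}\,\overline{Q_p^{-1/2}\zeta}\ten\eta$. For $k,p,l,r$ as in (\ref{e:V}) and $\eta\in H_k$, let $T_\eta=V^*(\eta\ten\,\cdot\,):H_p\rightarrow H_l$. The component of the product $u^k(\zeta,\eta)u^p(\zeta',\eta')$ in the $l$th summand is $u^l(T_\zeta\zeta',T_\eta\eta')$, and $V$ intertwines $Q_l$ with $Q_k\ten Q_p$. Hence the block of the operator $u^k(\zeta,\eta)$ from the $p$th summand to the $l$th is
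\begin{equation}\label{e:block}
(d_p/d_l)^{1/2}\;\overline{T_{Q_k^{-1/2}\zeta}}\ten T_\eta .
\end{equation}
For fixed $r$, the blocks with different $p$ have orthogonal domains and orthogonal ranges. So the norm of $a$, or of $b$, is at most the sum over $0\leq r\leq k$ of the supremum over $p$ of the norms of its blocks.

For $\eta=\sum_j\eta^j\ten e_j\in H_{k-r}\ten H_r$, define $Z_\eta:H_r\rightarrow H_{k-r}$ by $Z_\eta e'_j=\eta^j$. Then $\norm{Z_\eta}\leq\norm{\eta}$ and $Z_\eta Z_\eta^*=(\id\ten\Tr)(\eta\eta^*)$. Also, the matrix of $Z_\eta^*Z_\eta$ in the basis $(e'_j)$ is the transpose of the matrix of $(\Tr\ten\id)(\eta\eta^*)$ in the basis $(e_j)$. Viewing $H_p$ inside $H_r\ten H_{p-r}$, we see from (\ref{e:V}) that
$$T_\eta=\kappa\,P_l\big(Z_{(1\ten Q_r^{1/2})\eta}\ten1\big)\big|_{H_p},\qquad\eta\in H_k .$$

To estimate $a$, put $s=k-r$. On $H_k$ we have $(1\ten Q_r^{1/2})Q_k^{-1/2}=Q_s^{-1/2}\ten1$, so
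$$\big\lVert T_{Q_k^{-1/2}\xi}\big\rVert^2\leq\kappa^2\norm{F}^{2s},\qquad
\Big\lVert\sum_\nu T_{Q_k^{-1/2}\eta_\nu}T_{Q_k^{-1/2}\eta_\nu}^*\Big\rVert\leq\kappa^2\norm{R_s(K)} .$$
By (\ref{e:block}) and (\ref{e:kappa}), the block of $a$ has squared norm at most $Cd_k^{-1}\norm{F}^{2s}\norm{R_s(K)}$.

The block of the $\nu$th entry of $b$ is $(d_p/d_l)^{1/2}\,\overline{T_{\eta_\nu}}\ten T_{\xi'}$, and
$$\norm{T_{\xi'}}^2\leq\kappa^2\norm{F}^{2r},\qquad\Big\lVert\sum_\nu T_{\eta_\nu}^*T_{\eta_\nu}\Big\rVert\leq\kappa^2\norm{R'_r(K)} .$$
So the block of $b$ has squared norm at most $Cd_k^{-1}\norm{F}^{2r}\norm{R'_r(K)}$. Summing over $r$ completes the proof.
\end{proof}

The choice $K=H_k$ would prove that $\Phi$ is onto when $\norm{F}^4<\rho$. To reach the true threshold, we discard the vectors on which some initial or final group of tensor factors has an atypical modular weight.

\begin{lem}\label{l:typical}
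Let $N\geq3$ and $\gamma>1$. There is $L\geq1$ such that every $H_k$ contains a subspace $K$ with $\dim K\geq n_k/2$ and
$$\norm{R_s(K)},\ \norm{R'_s(K)}\leq L(\gamma/\rho)^sn_k,\qquad0\leq s\leq k .$$
\end{lem}

\begin{proof}
For real $\theta$, define $\rho_\theta\geq\rho$ by $\rho_\theta+\rho_\theta^{-1}=D_1(\theta)$. The function $D_1$ is even and $D_1(0)=N>2$, so $\rho_\theta=\rho+O(\theta^2)$ as $\theta\rightarrow0$. We may therefore fix $\theta>0$ with $\rho_\theta<\gamma^\theta\rho$.

Let $L\geq1$, and let $E_s\subseteq H_s$ be the spectral subspace of $Q_s$ for the interval $[(L\gamma^s)^{-1},L\gamma^s]$. By Markov's inequality and (\ref{e:cheb}), the codimension of $E_s$ in $H_s$ is at most
$$(L\gamma^s)^{-\theta}\big(D_s(\theta)+D_s(-\theta)\big)\leq\frac{2L^{-\theta}}{1-\rho^{-2}}\Big(\frac{\rho_\theta}{\gamma^\theta}\Big)^s .$$
Put
$$K=H_k\cap\bigcap_{s=0}^k\big((E_s\ten H_{k-s})\cap(H_{k-s}\ten E_s)\big).$$
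Since $H_k\subseteq H_s\ten H_{k-s}$, intersecting with $E_s\ten H_{k-s}$ lowers the dimension by at most $n_{k-s}$ times the codimension of $E_s$. The same holds for $H_{k-s}\ten E_s$. As $n_{k-s}\leq\rho^{-s}n_k$, we obtain
$$n_k-\dim K\leq\frac{4L^{-\theta}n_k}{1-\rho^{-2}}\sum_{s\geq0}\Big(\frac{\rho_\theta}{\gamma^\theta\rho}\Big)^s .$$
This is at most $n_k/2$ for a sufficiently large $L$ that does not depend on $k$. Finally, both partial traces of $P_K$ on $H_s$ are dominated by $n_{k-s}P_{E_s}$, and $Q_s^{\pm1}\leq L\gamma^s$ on $E_s$. This gives the norm estimates.
\end{proof}

\begin{thm}\label{t:free}
Let $F\in GL_N(\C)$ be non-unitary with $F\overline F=\pm1$, and let $C(O_F^+)$ be the reduced $C^*$-algebra. The canonical map $\Phi:\ell^\infty(\widehat{O_F^+})\rightarrow C(O_F^+)^h$ is an isomorphism of Banach spaces if and only if
$$\norm{F}^2+\norm{F}^{-2}<N .$$
\end{thm}

\begin{proof}
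Since $\norm{F}>1$, the condition is equivalent to $\norm{F}^2<\rho$. Suppose that it holds. Then $N\geq3$, and we can choose $\gamma>1$ with $\gamma\norm{F}^2<\rho$. Fix $k$ and unit vectors $\xi,\xi'\in H_k$. Let $K$ be given by Lemma \ref{l:typical}, and let $a$ and $b$ be as in Lemma \ref{l:haagerup}. The two lemmas give
$$\norm{a},\ \norm{b}\leq C\sqrt{\frac{Ln_k}{d_k}}\;\sum_{s\geq0}\Big(\frac{\gamma\norm{F}^2}{\rho}\Big)^{s/2}\leq C\sqrt{\frac{n_k}{d_k}} .$$
On the other hand, (\ref{e:w}) shows that
$$\pi_0(a\odot b)=\frac{1}{d_k}\sum_\nu\la Q_k^{-1/2}\eta_\nu,Q_k^{1/2}\eta_\nu\ra\,w^k(\xi,\xi')=\frac{\dim K}{d_k}\,w^k(\xi,\xi').$$
Hence $\norm{w^k(\xi,\xi')}\leq C$, uniformly in $k$, $\xi$ and $\xi'$. For $x\in C(O_F^+)^h$ we have $\la x^k\xi',\xi\ra=\la x,w^k(\xi,\xi')\ra$, so $\sup_k\norm{x^k}\leq C\norm{x}$. Thus $\Phi$ is onto and has a bounded inverse.

Now suppose that $\norm{F}^2\geq\rho$. If $N=2$, then $n_k=k+1$ and Corollary \ref{c:growth} applies. If $N\geq3$, then $n_k\leq C\norm{F}^{2k}=C\norm{Q_k^{\pm1}}$. By Proposition \ref{p:small}, it suffices to show that the eigenvalues $q_j$ of $Q_k$ satisfy $\sum_j\min\{q_j,q_j^{-1}\}=o(n_k)$. The Fourier transform of the Cauchy distribution and (\ref{e:cheb}) give
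$$\frac1{n_k}\sum_je^{-|\log q_j|}=\int_\R\frac{D_k(\ii y)}{n_k}\,\frac{dy}{\pi(1+y^2)}=\int_\R\frac{U_k(D_1(\ii y))}{U_k(N)}\,\frac{dy}{\pi(1+y^2)} .$$
The ratio under the integral has modulus at most one. The spectrum of $Q_1$ is invariant under inversion, so $D_1(\ii y)$ is a sum of $N$ cosines, one of which is $\cos(2y\log\norm{F})$. It therefore lies in $(-N,N)$ for all but countably many $y$. Since $N>2$, we have $U_k(x)/U_k(N)\rightarrow0$ for each $x\in(-N,N)$. By dominated convergence the integral tends to zero, so $\Phi$ is not bounded below.
\end{proof}

\begin{example}
For $x\geq1$, let
$$F=\begin{pmatrix}0&0&x\\0&1&0\\x^{-1}&0&0\end{pmatrix}.$$
By Theorems \ref{t:main} and \ref{t:free}, the map $\Phi:\ell^\infty(\widehat{O_F^+})\rightarrow C(O_F^+)^h$ is a surjective complete isometry for $x=1$. For $1<x<(1+\sqrt5)/2$ it is an isomorphism of Banach spaces whose inverse is not completely bounded. For $x\geq(1+\sqrt5)/2$ it is not onto.
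\end{example}

\end{document}
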